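# A short proof that even-hole-free graphs have bisimplicial vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Chudnovsky–Seymour theorem on bisimplicial vertices in even-hole-free graphs, in its full form relative to a clique of size at most two. The proof uses no decomposition theorem and no strip systems.

## 1. Introduction

Graphs are finite and simple. A *hole* is an induced cycle of length at least four. A vertex is *bisimplicial* if its neighbourhood is the union of two cliques.

**Theorem 1** (Chudnovsky and Seymour [2]). *Let $G$ be a graph with no even hole, and let $K$ be a clique of $G$ with $|K|\le 2$. Let $M$ be the set of vertices outside $K$ with no neighbour in $K$. If $M\neq\emptyset$, then some vertex of $M$ is bisimplicial in $G$.*

**Previous work.** The case $K=\emptyset$ was conjectured by Reed. Da Silva and Vušković [4] proved that some vertex has a chordal neighbourhood. Addario-Berry, Chudnovsky, Havet, Reed and Seymour [1] published an argument for the conjecture, in which Rong Wu found a serious error. The only correct proof I know of is that of [2], a paper of about fifty pages. It quotes two star cutset theorems from [1]. Most of it is devoted to two decomposition theorems, one for tree strip systems and one for pyramid strip systems. Each needs a further long argument to show that certain attached vertices form a clique.

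**What is new.** We prove Theorem 1 without these decomposition theorems, and without quoting any result on even-hole-free graphs. The main change is to find the clique first. In a minimal counterexample, the neighbourhood of a suitable vertex has no induced path or cycle on five vertices, so deleting a clique breaks it into at least three components. Once this clique is deleted, the set needed for the induction is simply a component left after removing the closed neighbourhood of one path, together with the two components containing its ends. Sections 4 and 5 below replace Sections 4–6 of [2].

**What is borrowed.** We use the numbering of the arXiv version of [2].

- Lemma 3 is a variant of [2, 7.1].
- The choice of $x$ and statements (1) and (3) follow [2, 7.6].
- Lemma 2 treats wheels and short pyramids together. Cutset results of this kind go back to [3]; see also [1, 4.5] and [2, 7.6].
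- Statement (6) follows from [4]. Our proof shortens an argument in [2, 7.5].
- The parity count in (7) is related to [2, 5.1].

Everything we use is proved here.

## 2. Tools

Throughout, $G$ has no even hole, so **every induced cycle of $G$ is odd**. All paths are induced, and we identify induced subgraphs with their vertex sets. For a path $P$, we write $P^*$ for its interior, $P[u,v]$ for a subpath, and $\ell(P)$ for its number of edges. The parity of $P$ is that of $\ell(P)$.

A vertex $v\notin X$ and a set $X$ *touch* if $v$ has a neighbour in $X$. The set of such vertices $v$ is $N(X)$, and $N[X]=X\cup N(X)$. We write $X+v$ for $X\cup\{v\}$. Two sets are *anticomplete* if they are disjoint and no edge joins them. A vertex outside a path or hole $H$ *caps* an edge $ab$ of $H$ if its neighbours in $H$ are exactly $a$ and $b$.

We need five standard facts.

**(F1)** *The common neighbours of two nonadjacent vertices form a clique.* Otherwise there is a hole of length four.

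**(F2)** *If $v,w$ are nonadjacent, there are no three pairwise anticomplete connected sets that each touch both $v$ and $w$.* Such sets would give three paths from $v$ to $w$, two of which form an even hole. We call this forbidden configuration a *$v$–$w$ theta*.

**(F3)** *A vertex $v$ outside a hole $H$ with a positive even number of neighbours in $H$ caps an edge of $H$.* Otherwise its neighbours cut $H$ into an even number of arcs. Each arc forms an induced cycle with $v$ and so is odd, making $H$ even.

**(F4)** *If $v,w$ cap edges of a hole $H$ and are joined by a path whose interior is anticomplete to $H$, then they cap the same edge.* Otherwise, deleting the two edges from $H$ leaves two paths of opposite parity, one possibly of length zero. Each forms an induced cycle with the path from $v$ to $w$.

**(F5)** *Let $H$ be a hole, let $x\in H$, and let $v\notin N[x]$ touch $H$. Suppose some path $R$ from $x$ to $v$ has interior anticomplete to $H-x$. Then either $v$ caps an edge of $H$, or $v$ has just one neighbour in $H$ and that neighbour is adjacent to $x$.* Indeed, if $v$ has two nonadjacent neighbours in $H$, then $R^*$ and two end segments of $H-x$ form a $v$–$x$ theta. If its only neighbour $c$ is nonadjacent to $x$, then $R-x$ and the two components of $H-\{c,x\}$ form a $c$–$x$ theta.

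**Lemma 2.** *Let $xu$ be an edge. Let $P$ be a path with nonadjacent ends $y_1,y_2\in N(x)\setminus N[u]$, such that $P^*$ is anticomplete to $x$ and touches $u$. Let $p_i$ be the neighbour of $u$ on $P$ nearest to $y_i$, and let $P_i=P[y_i,p_i]$. Then $P_1^*$ and $P_2^*$ are nonempty and lie in different components of $G-N[\{x,u\}]$.*

*Proof.* The holes $P+x$ and $P_i+x+u$ show that $P$ is odd and $P_1,P_2$ are even. Hence $P_i^*\neq\emptyset$, and $L=P[p_1,p_2]$ is odd.

Suppose that $P_1^*$ and $P_2^*$ lie in one component $F$, and choose such a path $P$ with as few neighbours of $u$ as possible. Let $X_i$ be the component of $F-N[P-P_i]$ containing $P_i^*$, and let $Q_i=F\cap N(X_i)$. Since $F$ is connected and $X_i\neq F$, the set $Q_i$ is nonempty.

*Claim: the only neighbour of a vertex $q\in Q_1$ in $P-P_1$ is $y_2$.*

By the definition of $X_1$, the vertex $q$ lies outside $P$ and touches $P-P_1$. Take a path from $y_1$ through $X_1$ to $q$, then to the neighbour $c$ of $q$ on $P$ nearest to $y_2$, and then along $B=P[c,y_2]$. It omits $p_1$, so it contains fewer neighbours of $u$ than $P$ does. If it contained $P_2$, it would contradict the choice of $P$. Thus $c\in P_2-p_2$.

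Apply (F5) to the hole $P_2+x+u$ and a path from $x$ through $X_1+y_1$ to $q$. It shows that either $q$ caps an edge of $P_2$, or $y_2$ is its only neighbour in $P_2$.

Suppose that $q$ touches $L^*$. There are three possibilities.

- If $q$ is nonadjacent to $p_2$, then $X_1+y_1$, $B$ and $L^*+p_2+u$ form a $q$–$x$ theta.
- If $u$ touches $L^*$, then $X_1+y_1$, $B$ and $L^*+u$ form a $q$–$x$ theta.
- Otherwise $q$ is adjacent to $p_2$, so it is nonadjacent to $p_1$ by (F1). Then $X_1$, $L^*$ and $B+x+u$ form a $q$–$p_1$ theta.

So $q$ does not touch $L^*$. Suppose finally that $q$ caps an edge $cd$ of $P_2$. Let $R$ be a path from $p_1$ to $q$ with interior in $X_1$. The induced cycles $R\cup B\cup\{x,u\}$ and $R\cup P[p_1,d]$ have lengths
$$\ell(R)+\ell(B)+4\qquad\text{and}\qquad \ell(R)+\ell(L)+\ell(P_2)-\ell(B).$$
These have opposite parity, a contradiction. This proves the claim.

Symmetrically, the only neighbour of a vertex of $Q_2$ in $P-P_2$ is $y_1$. By (F1), no vertex of $F$ is adjacent to both $y_1$ and $y_2$, so $Q_1\cap Q_2=\emptyset$.

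Suppose that $q\in Q_1\cap X_2$. The connected set $X_1+q$ is not contained in $X_2$. So it contains a path $R$ from $q$ to a vertex of $X_1\cap Q_2$, with $R^*\subseteq X_1\cap X_2$. Then $R$, $P^*$ and $\{x\}$ form a $y_1$–$y_2$ theta. Hence $Q_1\cap X_2=\emptyset$, and likewise $Q_2\cap X_1=\emptyset$. Since $X_2$ is connected and not contained in $X_1$, it follows that $X_1$ and $X_2$ are anticomplete.

Choose $q_i\in Q_i$. The only possible edge between $X_1+q_1$ and $X_2+q_2$ is $q_1q_2$. If it is absent, these two sets and $\{x\}$ form a $y_1$–$y_2$ theta. If it is present, $X_1$, $\{q_2\}$ and $\{y_2,x\}$ form a $q_1$–$y_1$ theta. ∎

**Lemma 3.** *Suppose that Theorem 1 holds for graphs with fewer vertices than $G$. Let $Y,T,Z,O$ be disjoint sets of vertices such that*

- *$Y\neq\emptyset$ and $N(Y)\subseteq T\cup Z$;*
- *$O$ is connected and $|O|\ge3$;*
- *$Z$ is a clique, and each of its vertices touches $O$;*
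- *there is a nonempty set $E\subseteq O$ with $N(t)\cap O=E$ for every $t\in T$.*

*Then $Y$ contains a bisimplicial vertex of $G$.*

*Proof.* For $z\in Z$, let $R_z$ be a shortest path from $z$ to $E$ in $O+z$. Call $z$ *odd* or *even* according to the parity of $R_z$. A path from $z$ to a vertex of $T$ with interior in $Y$ forms an induced cycle with $R_z$ and one more edge. So every such path, including a single edge, has the parity of $z$.

Form $G'$ from $G[Y\cup T\cup Z]$ by adding two adjacent vertices $p,q$. Join $q$ to all of $Z$. Join $p$ to all of $T$ and to the odd vertices of $Z$. We check that every hole $H$ of $G'$ containing $p$ or $q$ is odd.

If $q\in H$, its neighbours on $H$ are $p$ and an even vertex $z$. Then $H-\{p,q\}$ is a path from $z$ to $T$ with interior in $Y$. This path is even, so $H$ is odd.

Now let $p\in H$ and $q\notin H$. The interior of the path $H-p$ consists of vertices of $Y$ and even vertices of $Z$, and none of these touches $E$. If both ends are in $T$, replacing $p$ by a vertex of $E$ gives a hole of $G$, so $H$ is odd. Otherwise $H-p$ runs from an odd vertex of $Z$ to $T$. Since $Z$ is a clique, either its interior is in $Y$, or it is one edge followed by a path from an even vertex to $T$ with interior in $Y$. In both cases $H-p$ is odd, and so is $H$.

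Thus $G'$ has no even hole, and it is smaller than $G$. Theorem 1, applied to the clique $\{p,q\}$, gives a vertex of $Y$ that is bisimplicial in $G'$. Its neighbourhood is the same induced subgraph in $G$ as in $G'$. ∎

## 3. A minimal counterexample

Suppose that $(G,K)$ is a counterexample to Theorem 1 with $|V(G)|$ minimum. Then $G$ is not complete. If $K$ is empty, we can replace it by a vertex that has a non-neighbour, so assume $K\ne\emptyset$. No vertex of $M$ is bisimplicial. Thus $K$ meets $N[F]$ for every set $F$ containing a bisimplicial vertex. In particular:

**(0)** *If $K'$ is a clique with $|K'|\le2$ and $G-N[K']$ is disconnected, then $K$ meets $N[F]$ for every component $F$ of $G-N[K']$.*

Indeed, Theorem 1 applies to $K'$ in the smaller graph $G[F\cup N[K']]$.

Let $W$ be the set of vertices adjacent to all of $K$. Choose $x\in M$ with as few neighbours in $W$ as possible and, subject to that, with minimum degree. Put
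$$S=N(x),\qquad D=V(G)\setminus N[x].$$
Note that $K\subseteq D$.

**(1)** *$D$ is connected and touches every vertex of $S$.*

*Proof.* A component of $D$ not containing $K$ would contradict (0).

Suppose that $v\in S$ does not touch $D$. Then $N[v]\subseteq N[x]$ and $v\in M$, so $N[v]=N[x]$ by the choice of $x$. By minimality, some $w\in M-v$ is bisimplicial in $G-v$. It remains bisimplicial in $G$: if $w$ is adjacent to $v$, add $v$ to a clique of the cover containing $x$, or to either clique when $w=x$. This is a contradiction. ∎

A *$D$-path* is a path with two nonadjacent ends in $S$ and interior in $D$. By (1), any two nonadjacent vertices of $S$ are joined by a $D$-path.

**(2)** (a) *Nonadjacent vertices of $S$ have no common neighbour in $D$.*
(b) *Every $D$-path is odd.*
(c) *If $w_1w_2w_3w_4$ is a path in $S$, then every connected subset of $D$ touching $w_1$ and $w_4$ also touches $w_2$ or $w_3$.*

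*Proof.* Part (a) follows from (F1). A $D$-path forms a hole with $x$, which gives (b). If (c) fails, some $D$-path forms an even hole with $w_1w_2w_3w_4$. ∎

**(3)** *If $u,y_1,y_2\in S$ are distinct and pairwise nonadjacent, then all neighbours of $y_1$ and $y_2$ in $D$ lie in one component of $D-N(u)$.*

*Proof.* These neighbours lie in $D-N(u)=G-N[\{x,u\}]$, by (2a). Call a pair $(F_1,F_2)$ of distinct components of this graph *bad* if $F_i$ touches $y_i$ for $i=1,2$. We must show that there is no bad pair.

First, no vertex $k\in D$ touches both members of a bad pair. Such a vertex would be adjacent to $u$, and hence to neither $y_i$. If some $y_i$ touches both components, then $F_1$, $F_2$, $\{u,x\}$ form a $k$–$y_i$ theta. Otherwise $F_1+y_1$, $F_2+y_2$, $\{u\}$ form a $k$–$x$ theta.

Let $(F_1,F_2)$ be bad. By (0), there are $k_i\in K\cap N[F_i]$ for $i=1,2$. If $k_i\in F_i$, then $k_{3-i}$ touches both components. So each $k_i$ touches $F_i$, and is therefore adjacent to $u$. Also $k_1\neq k_2$, so $K=\{k_1,k_2\}$ and $u\in W$. By (2a), $y_1\in M$.

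Now $u\in W$ is adjacent to $x$ and not to $y_1$. By the choice of $x$, some $z\in W$ is adjacent to $y_1$ and not to $x$. Then $z$ lies in a component $F_3$ of $D-N(u)$, which touches $y_1$, $k_1$ and $k_2$. If $F_3=F_2$, then $k_1$ touches both $F_1$ and $F_2$. Otherwise $k_2$ touches both members of the bad pair $(F_3,F_2)$. Both are impossible. ∎

Lemma 2 and (3) immediately give the key property of $x$.

**(4)** *A $D$-path does not touch any vertex of $S$ that is anticomplete to its ends.*

Let $P$ be a $D$-path, and let $y\in S$ be anticomplete to its ends. A *ray from $y$ to $P$* is a path $yr_1\dots r_m$ with all $r_i\in D$, in which $r_m$ is the only vertex with a neighbour in $P^*$. Rays exist by (1) and (4), and they are disjoint from $P$.

**(5)** *A ray to $P$ is anticomplete to the ends of $P$, and its last vertex caps an edge of $P^*$.*

*Proof.* Let $P$ have ends $y',y''$. Suppose that some $r_i$ is adjacent to one of them. Choose $i$ minimum, and say $r_i$ is adjacent to $y'$. It is nonadjacent to $y''$ by (2a). A path from $y$ to $y''$ with interior in $\{r_1,\dots,r_m\}\cup P^*$ must then contain $r_i$. So it touches $y'$, contrary to (4). The second assertion follows by applying (F5) to the hole $P+x$. ∎

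We say that the ray *lands* on the capped edge. A ray extends along $P$ to two $D$-paths, one to each end of $P$.

## 4. The neighbourhood of $x$

**(6)** *$S$ contains no hole of length five.*

*Proof.* Let $w_0w_1w_2w_3w_4$ be such a hole. By (2a), the neighbours in this hole of any vertex of $D$ form a clique. Grow a connected subset of $D$, one vertex at a time, until it touches at least four of the $w_i$. It then touches exactly four. Otherwise the previous set touched exactly three consecutive vertices of the hole, contrary to (2c).

So we may assume that there is a connected set $X\subseteq D$ touching $w_1,\dots,w_4$ but not $w_0$. Choose $X$ minimal; then $|X|\ge2$. By (2c), a connected subset of $X$ touching $w_2,w_4$ also touches $w_1$. Likewise, one touching $w_1,w_3$ also touches $w_4$.

Let $s\in X$ be such that $X-s$ is connected. By (2a), $X-s$ touches $w_1$ or $w_4$. If it touched both $w_2$ and $w_3$, it would therefore touch all four. So $s$ is the only neighbour in $X$ of $w_2$ or of $w_3$. Thus $X$ has at most two non-cutvertices. Hence $X$ is a path $s_1\dots s_n$, in which $s_1$ is the only neighbour of $w_2$ and $s_n$ is the only neighbour of $w_3$.

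By (2c), $X^*$ does not touch both $w_1$ and $w_4$. By symmetry, assume that it does not touch $w_1$. By (2a), $s_1$ is then the only neighbour of $w_1$ in $X$. Now $X+w_2+w_3$ and $X+w_1+x+w_3$ are holes of opposite parity. ∎

**(7)** *$S$ contains no path on five vertices.*

*Proof.* Let $v_1v_2v_3v_4v_5$ be such a path. Let $Q$ be a $D$-path from $v_1$ to $v_5$, and take a ray from $v_3$ to $Q$. By (2a) and symmetry, we may assume that the second vertex $r$ of the ray is nonadjacent to $v_2$. Extend the ray along $Q$ to $D$-paths $Q_1$ and $Q_5$, ending at $v_1$ and $v_5$ respectively.

*Step 1: $v_2$ does not touch $Q_5^*$.* Suppose that it does. By (F3) applied to $Q_5+x$, each of $v_2,v_4$ has an odd number of neighbours in $Q_5-v_3$. They have no common neighbour there. So these neighbours, which include $v_5$, cut $Q_5$ into an even number of segments.

If the ends of a segment have a common neighbour in $\{v_2,v_4\}$, the segment forms an induced cycle with it and is odd. Any other segment has one end adjacent to $v_2$ and the other to $v_4$. It cannot end at $v_5$, since its other vertices would then violate (2c) for $v_2v_3v_4v_5$; here we use that $r$ is nonadjacent to $v_2$. So it is the interior of a $D$-path from $v_2$ to $v_4$, and again it is odd. Hence $Q_5$ is even, contrary to (2b).

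*Step 2: $Q^*$ touches none of $v_2,v_3,v_4$.* By Step 1, the neighbours of $v_2$ in the hole $Q_1+x$ are $v_3$ and its neighbours in the hole $Q+x$. By (F3), the latter can only be $x$ and $v_1$. Next, $Q^*$ does not touch $v_3$, by (4). Finally, it does not touch $v_4$, by (2c) for $v_1v_2v_3v_4$.

*Step 3.* The conclusion of Step 2 is symmetric, and we now use only that. Take a shortest path from $\{v_2,v_4\}$ through $D$ to a vertex touching $Q^*$. By symmetry it is $v_2r_1\dots r_m$, and no $r_i$ is adjacent to $v_4$.

By (2c) applied to $\{r_1,\dots,r_m\}\cup Q^*$, some $r_i$ is adjacent to $v_3$. Choose $i$ maximum. Then $v_3r_i\dots r_m$ is a ray. So $r_m$ caps an edge of $Q^*$, and none of $r_i,\dots,r_m$ is adjacent to $v_1$ or $v_5$.

If some $r_j$ is adjacent to $v_1$ or $v_5$, choose $j$ maximum, so that $j<i$. Then $r_j\dots r_m$ extends along $Q$ to a $D$-path between $v_1$ and $v_5$ that touches $v_3$, contrary to (4). So there is no such $j$. But now $v_2$ caps the edge $xv_1$ of the hole $Q+x$, and $r_m$ caps a different edge, contrary to (F4). ∎

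**(8)** *There is a clique $Z\subseteq S$ such that $S-Z$ has at least three components, and each vertex of $Z$ touches all but at most one of them.*

*Proof.* Since $x$ is not bisimplicial, the complement of $G[S]$ has an induced odd cycle. Its length is not five, by (6). It is not seven or more, since $G$ has no hole of length four. So $S$ contains three pairwise nonadjacent vertices.

Choose $Z\subseteq S$ minimal such that $S-Z$ has at least three components. By minimality, each vertex of $Z$ touches all but at most one component.

Suppose that $z,z'\in Z$ are nonadjacent. By (6) and (7), $S$ contains no hole, so at most one component touches both. Hence there are exactly three components: one touches both, one touches only $z$, and one touches only $z'$. A path from the second to the third through $z$, the first component and $z'$ has at least five vertices, contrary to (7). ∎

## 5. Finding a bisimplicial vertex

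Fix $Z$ as in (8), and call the components of $S-Z$ *terminals*. Let $J=G-(Z+x)$, so $J$ consists of $D$ and the terminals. For $Y\subseteq J$, let $\partial Y=N(Y)\cap J$. Since $K\subseteq D$, we have $Y\subseteq M$ exactly when $K$ is disjoint from $Y\cup\partial Y$.

A *link* is a $D$-path $P$ whose ends lie in different terminals, called its *end terminals*. Let $P^+$ be the union of $P$ and its end terminals. By (4), **a link is anticomplete to every other terminal**.

From now on, rays to a link start in one of these other terminals. Such a ray extends to a link to either end terminal, so it is anticomplete to both end terminals. A terminal is *split* by $P$ if two rays from it to $P$ land on different edges.

A *wing* of $P$ is a component $Y$ of $J-N[P^+]$ that contains a terminal. Each vertex $s\in\partial Y$ lies in $D$ and touches $P^+$. There are two possibilities.

- If $s$ touches $P^*$, then a shortest path from $Y\cap S$ to $s$ in $Y+s$ is a ray. So $s$ caps an edge of $P^*$ and has no other neighbour in $P^+$.
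- Otherwise $s$ touches an end terminal. We then call $s$ a *contact* of $Y$.

The wing is *clean* if all vertices of $\partial Y$ cap the same edge of $P^*$.

**(9)** *No clean wing is contained in $M$.*

*Proof.* Apply Lemma 3 with $T=\partial Y$, $O=P^+$ and the clique $Z+x$. Every vertex of this clique touches an end terminal, by (8). So $Y$ contains a bisimplicial vertex. ∎

The next two statements show that a contact forces a split.

**(10)** *Let $Y$ be a wing of $P$, and let $F$ be a component of $Y\cap D$. Then some vertex of $D$ touches both $F$ and $P^*$.*

*Proof.* Suppose not. Since $Y$ is connected, $F$ touches some $y\in Y\cap S$. Since $D$ is connected, $F$ touches some $w\in D$, which must be a contact. Say $w$ is adjacent to a vertex $a$ of the end terminal $A$. By (2a), $w$ is nonadjacent to $y$.

Let $R$ be a ray from $y$ to $P$, with last vertex $t$. Its interior lies in $Y\cap D$, and $t$ does not touch $F$. So $R-y$ is anticomplete to $F$. It does not touch $w$ either, since otherwise $F$, $R-y$, $\{a,x\}$ form a $w$–$y$ theta.

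We therefore obtain a hole $H$ from $R$, a path from $y$ to $w$ through $F$, and a path from $w$ to $t$ through $A\cup P^*$. The path $H-y$ has both ends in $D$, meets $A$, and has no vertex in $S-A$. Apply Lemma 2 to $H-y$, with $(y,x)$ in place of $(x,u)$. It gives two vertices touching $A$ that lie in different components of $D-N(y)$.

Let $a'$ belong to the other end terminal. By (3) with $u=y$, every vertex of $D$ touching $A$ lies in the one component of $D-N(y)$ that touches $a'$. This is a contradiction. ∎

**(11)** *Let $P$ be a link with ends $a,a'$, and let $A$ be the terminal containing $a$. Suppose that a wing $Y$ of $P$ has a contact touching $A$. Then there is a ray $R$ to $P$, with last vertex $s$ and with $R-s\subseteq Y$, that has the following property. If $R$ lands on $bb'$, with $b$ nearer to $a$, then the link $R\cup P[b',a']$ splits $A$. Specifically, the ray $P[a,b]$ lands on $sb'$, and another ray from $A$ lands on an edge of $R$.*

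*Proof.* Let $w$ be the contact. It has no neighbour in $Y\cap S$, by (2a), so it touches a component $F$ of $Y\cap D$. By (10), some $s\in D$ touches $F$ and $P^*$. Let $R$ be a path from a vertex of $Y\cap S$ to $s$ with interior in $F$. This is a ray to $P$.

The path $P[a,b]$ is a ray to the link $R\cup P[b',a']$, and it lands on $sb'$. The connected set $F+w$ touches both $s$ and a vertex of $A$. So there is also a ray from $A$ to this link with all its later vertices in $F+w$. Since $F+w$ is anticomplete to $P^*$, that ray lands on an edge of $R$. ∎

**(12)** *Some link splits a terminal.*

*Proof.* Suppose not. We first show that every wing $Y$ is clean. By (11), it has no contact. So each vertex of $\partial Y$ ends a ray from a terminal in $Y$. All rays from one terminal land on the same edge. By (10), two terminals with neighbours in the same component of $Y\cap D$ have rays with the same last vertex. As $Y$ is connected, all its terminals give the same edge, and $Y$ is clean.

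Take a link and a ray to it. Their union consists of a triangle $b_1b_2b_3$ and three paths $R_i$ from $y_i$ to $b_i$, where $y_1,y_2,y_3$ lie in different terminals. For $\{i,j,k\}=\{1,2,3\}$, the path $R_i$ is a ray to the link $R_j\cup R_k$. Let $Y_i$ be the wing of this link containing $y_i$. Since $b_i\in\partial Y_i$, every vertex of $\partial Y_i$ is adjacent to $b_j$ and $b_k$.

The wing $Y_2$ does not touch $b_3$, so it is disjoint from $\partial Y_1$. It is connected and contains $y_2\notin Y_1$, so it is anticomplete to $Y_1$. If $s\in\partial Y_1\cap\partial Y_2$, then $Y_1$, $Y_2$, $R_3$ form an $s$–$x$ theta. By symmetry, the three sets $Y_i\cup\partial Y_i$ are pairwise disjoint. By (9), $K$ meets all three, contrary to $|K|\le2$. ∎

### The two lobes of a split

Let a link $P$, with ends $y,y'$, split a terminal $A$. Let $R,R'$ be rays from $A$ with last vertices $t,t'$, landing on different edges $cd$ and $d'c'$. Name the vertices so that $y,c,d,d',c',y'$ occur in this order on $P$, where possibly $d=d'$. By shortening the rays, we may assume that only their second vertices touch $A$.

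The sets $R-A$ and $R'-A$ are anticomplete, by (F4) for the hole $P+x$. Together with $P[d,d']$ and a path in $A$, they form a hole $C$. Each vertex of $C-A$ lies on a link from $A$ to $y$, and also on a link from $A$ to $y'$. So every terminal other than $A$ is anticomplete to $C\cup A$.

Let $Y$ and $Y'$ be the components of $J-N[C\cup A]$ containing $y$ and $y'$. We call them the *lobes* of the split. The vertices $c\in\partial Y$ and $c'\in\partial Y'$ cap the distinct edges $td$ and $t'd'$ of $C$. By (F4), $c'$ does not touch $Y$. In particular $Y\neq Y'$.

**(13)** *The lobe $Y$ is a wing of the link $R\cup P[d,y']$. Every vertex of $\partial Y$ either touches $A$, or caps the edge $td$ both in this link and in $C$. The symmetric statement holds for $Y'$.*

*Proof.* Consider the links $L_1=R\cup P[d,y']$ and $L_2=R'\cup P[c',y']$. They share $P[c',y']$, and their other interior vertices partition $C-A$. Both $L_1^+$ and $L_2^+$ lie in $C\cup A\cup Y'\cup\{c'\}$, so $Y$ is anticomplete to them.

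Let $s\in\partial Y$ not touch $A$. Then $s\in D$, and $s$ touches $C-A$. If $s$ touches $L_i^*$, then it ends a ray from $Y\cap S$ to $L_i$, and so it caps an edge of $L_i^*$.

Suppose that $s$ is adjacent to $c'$. Then it caps an edge at $c'$ in each link. It has a neighbour in $C$, so these edges are $d'c'$ and $t'c'$. Thus $s$ caps the edge $t'd'$ of $C$, contrary to (F4) applied to $s$ and $c$.

So $s$ is nonadjacent to $c'$. It therefore has zero or two neighbours in each $L_i^*\cap C$. By (F3) it caps an edge of $C$, and by (F4) that edge is $td$. Hence it also caps $td$ in $L_1$. It follows that $\partial Y\subseteq N[L_1^+]$, so $Y$ is a wing of $L_1$. ∎

**(14)** *At least one of the two lobes is contained in $M$.*

*Proof.* Otherwise $Y\cup K\cup Y'$ is connected. A shortest path in it from $Y\cap S$ to $Y'\cap S$ is a link, so it is anticomplete to $A$. It contains vertices $s\in K\cap\partial Y$ and $s'\in K\cap\partial Y'$. By (13), they cap different edges of $C$. But they are equal or adjacent, contrary to (F4). ∎

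### Proof of Theorem 1

By (12) and (14), some split has a lobe contained in $M$. Choose such a lobe $Y$ with $|Y|$ minimum, over all splits, and use the notation above for it.

By (13), $Y$ is a wing of $R\cup P[d,y']$. By (9) it is not clean, so by (13) it has a contact touching $A$. Apply (11) to this wing. We obtain a ray $\widehat R$ from some $\hat y\in Y$ to some $s\in\partial Y$, which lands on $td$ by (13). The link $\widehat R\cup P[d,y']$ splits $A$: the ray $R$ lands on $sd$, and another ray lands on an edge of $\widehat R$.

The hole $\widehat C$ of this new split contains both $t$ and $s$. Let $\widehat Y$ be the lobe of the new split containing $\hat y$. By (13),
$$\partial Y\subseteq N(t)\cup N(A)\subseteq N[\widehat C\cup A].$$
Hence $\widehat Y\subseteq Y\subseteq M$. The vertex $s\in\widehat C$ has a neighbour in $Y$, and that neighbour is not in $\widehat Y$. So $|\widehat Y|<|Y|$, contrary to the choice of $Y$. This proves Theorem 1. ∎

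## References

[1] L. Addario-Berry, M. Chudnovsky, F. Havet, B. Reed and P. Seymour, Bisimplicial vertices in even-hole-free graphs, *J. Combin. Theory Ser. B* 98 (2008), 1119–1164.

[2] M. Chudnovsky and P. Seymour, Even-hole-free graphs still have bisimplicial vertices, *J. Combin. Theory Ser. B* 161 (2023), 331–381; arXiv:1909.10967.

[3] M. Conforti, G. Cornuéjols, A. Kapoor and K. Vušković, Even-hole-free graphs, Part I: Decomposition theorem, *J. Graph Theory* 39 (2002), 6–49.

[4] M. V. G. da Silva and K. Vušković, Triangulated neighborhoods in even-hole-free graphs, *Discrete Math.* 307 (2007), 1065–1073.
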